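# Exact limits of stochastic resonance as a filter for multisignal inputs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the noise amplitude in a stochastic resonator can be tuned to favour one component of a composite signal. We determine how well this can be done. We require that each of $N$ tones be transmitted at its own noise amplitude and be absent from the output at the other $N-1$ amplitudes. A bank of $N$ bistable cubic maps meets this requirement exactly, for weak signals of generic frequencies. Among all nonlinear devices of memory $M$, we find in closed form the largest signal to noise ratio compatible with it, and show that threshold arrays approach this optimum for all tones at once. The number of selectable tones grows as $\sqrt M$, with a constant that we determine in the limit of small loss. Finally, we construct a filter whose mean output is exactly the selected tone at any signal amplitude, and whose loss decreases with $M$ at the best possible exponential rate.

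## 1. Introduction

In stochastic resonance (SR), a nonlinear system transmits a weak signal best at a nonzero level of noise [1]. The effect was first found in bistable systems, where noise lets the signal time the hopping between two states [2,3]. It also occurs in threshold systems, where noise carries a subthreshold signal across a barrier [4]. In both cases it is usually measured by the signal to noise ratio (SNR), the weight of the output line divided by the neighbouring background.

When the input contains several frequencies, the best noise level need not be the same for all of them. Zaikin, Topaj and García-Ojalvo [5] observed that a bistable chain favours the lower of two tones at weak noise and the higher one at strong noise. Harikrishnan and Ambika [6] found numerically that, in a bistable cubic map, the SNR curves of two tones peak at different noise amplitudes. They proposed on this basis that SR be used as a filter. Related frequency preferences have been reported for model neurons [7] and for chains of excitable oscillators [8]. These studies show that one tone can be favoured. They leave open whether the others can be removed, how much SNR this must cost, and how many tones can be handled.

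The general limit known for a weak signal in Gaussian white noise is that the output SNR cannot exceed the input SNR [9]. It has recently been put in the form of frequency-resolved fluctuation-response inequalities [10]. That bound is attained by linear systems, whose response does not depend on the noise. It therefore says nothing about the cost of noise tuning.

Here we answer the three questions. The main result, Theorem 2, gives the least output noise compatible with any prescribed response at a finite set of noise levels. Its proof uses likelihood ratios as test functions, an idea due to Barankin [11]. The new step is to combine them over sliding windows so that the resulting bound is exact for time-invariant devices.

The model is defined in §2. We treat the bistable filter in §3 and the optimal threshold filter in §4. The selectable tones are counted in §5, and §6 deals with signals of finite amplitude. We discuss the results and their scope in §7.

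## 2. The model

The input is
$$u_n=s_n+E\zeta_n,\qquad s_n=\sum_{k=1}^N Z_k\cos(\omega_kn+\phi_k). \tag{1}$$
The $\zeta_n$ are independent standard Gaussians, $N\ge2$, and the frequencies $\nu_k=\omega_k/2\pi$ are distinct and lie in $(0,1/2)$. We write $\langle\cdot\rangle_E$ for the average at noise amplitude $E$.

For a time-invariant device with output $Y_n$, the susceptibility and the background spectrum are
$$\chi(\nu,E)=\sum_m e^{i\omega(m-n)}\frac{\partial\langle Y_n\rangle_E}{\partial s_m},\qquad 
S(\nu,E)=\lim_{T\to\infty}\frac1T\,{\rm Var}\sum_{n=1}^Te^{-i\omega n}Y_n, \tag{2}$$
where $\omega=2\pi\nu$. Until §6 both are evaluated at $s=0$. The input itself has $\chi=1$ and $S=E^2$. The ratio of output SNR to input SNR is therefore
$$G(\nu,E)=E^2|\chi(\nu,E)|^2/S(\nu,E). \tag{3}$$

Assign distinct positive noise levels $E_1,\dots,E_N$ to the tones, in any order. We call the device a *noise-tuned filter* if
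$$\chi(\nu_k,E_k)\ne0,\qquad \chi(\nu_k,E_j)=0\quad(j\ne k). \tag{4}$$
Its performance is measured by the gains $G_k=G(\nu_k,E_k)$.

We allow linear *output filters* $y_n\mapsto\sum_l\mu_ly_{n-l}$, with finitely many real taps $\mu_0,\mu_1,\dots$. Such a filter multiplies $\chi$ by $H(\nu)=\sum_l\mu_le^{-i\omega l}$. It multiplies the Fourier sum in (2) by the same factor, apart from end terms of bounded variance. With $2N$ taps, $H$ can take arbitrary complex values at $\nu_1,\dots,\nu_N$, by polynomial interpolation at the $2N$ points $e^{\pm i\omega_k}$. A linear filter does not depend on $E$, so it cannot produce (4) by itself.

Our bistable element is the cubic map of [6] with a two-state output:
$$X_{n+1}=f(X_n)+\lambda u_n,\qquad y_n=\theta(X_{n+1}),\qquad f(x)=b+a\bar x-\bar x^3. \tag{5}$$
Here $\theta$ is the unit step, $\lambda>0$ is an input gain, and $\bar x$ is $x$ clipped to $[-1,1]$. Clipping is needed because a large Gaussian kick sends the unclipped map to infinity. For the values $a=1.4$, $b=0.01$ used in [6], it leaves both stable fixed points unchanged.

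A *window* is a set of consecutive times. A *device of memory $M$* has the form
$$Y_n=\sum_{l=0}^Lg_l(u_{n-l},\dots,u_{n-l-M+1}), \tag{6}$$
where $L$ is any finite number and the $g_l$ are measurable functions of at most polynomial growth. Thus $M$ counts the consecutive samples that may interact nonlinearly, and output filters do not increase it. Static nonlinearities have $M=1$.

We call (6) a *threshold array* if each $g_l(x)$ is a finite linear combination of elements $\theta(w\cdot x-C)$, with $w\neq0$ and $C>0$. Without noise, such an array does not respond to a weak signal.

## 3. The filter as a bistable system

We first show that $N$ copies of the cubic map can reject the unwanted tones completely.

**Theorem 1.** *Fix $E_1,\dots,E_N$, and drive $N$ copies of (5) by the same input, with gains $\lambda_1,\dots,\lambda_N$. For almost every choice of gains there is a finite exceptional set of frequencies with the following property. If the tones avoid this set, the $N$ outputs can be passed through output filters with $2N$ taps and added to give a noise-tuned filter.*

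*Proof.* Take first $\lambda=1$. Since $f$ is bounded, the transition density dominates a fixed positive function. By Doeblin's theorem, the map has a unique stationary law, with positive density, and forgets its initial state exponentially fast. Hence the response coefficients $h_l(E)=\partial\langle y_n\rangle_E/\partial s_{n-l}$ decay exponentially in $l$. The first one is
$$h_0(E)=\frac{\psi(E)}{\sqrt{2\pi}\,E},\qquad \psi(E)=\big\langle e^{-f(X)^2/2E^2}\big\rangle_E .$$
The transition operator on bounded functions is analytic in $E>0$, and its eigenvalue 1 is simple and isolated. Analytic perturbation theory [12] then shows that $\psi$ is real analytic. Also
$$0<1-\psi(E)\le\min\{1,\ \max f^2/(2E^2)\}.$$
So the integral $I(p)=\int_0^\infty(1-\psi(E))E^{p-1}dE$ is finite and positive for $0<p<2$.

Suppose that $\sum_j\beta_j\psi(\lambda E_j)=0$ for all $\lambda>0$. Letting $\lambda\to\infty$ gives $\sum_j\beta_j=0$, and hence $\sum_j\beta_j[1-\psi(\lambda E_j)]=0$. Integrating against $\lambda^{p-1}$ gives $I(p)\sum_j\beta_jE_j^{-p}=0$ for $0<p<2$. Thus every $\beta_j$ vanishes.

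The $N$ functions $\lambda\mapsto\psi(\lambda E_j)$ are therefore linearly independent, and $\det[\psi(\lambda_iE_j)]$ is nonzero for some gains. Being analytic, it is nonzero for almost all gains.

The susceptibility of copy $i$ at level $E_j$ is $\mathsf A_{ij}(e^{-i\omega})$, where
$$\mathsf A_{ij}(z)=\lambda_i\sum_{l\ge0}h_l(\lambda_iE_j)z^l .$$
The function $\det\mathsf A(z)$ is analytic in a disc of radius greater than 1, and we have just shown that $\det\mathsf A(0)\ne0$. It has only finitely many zeros on the unit circle. If the tones avoid these, choose output filters with $H_i(\nu_k)=[\mathsf A(e^{-i\omega_k})^{-1}]_{ki}$. The summed output has $\chi(\nu_k,E_j)=\delta_{kj}$. ∎

The background is finite, because each copy mixes exponentially. The selected tone therefore has positive SNR, and the others have none at this order. The subtractions may nevertheless waste much of the input SNR. We next find how much loss is unavoidable.

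## 4. The filter as a threshold system

The answer is governed by the function
$$K_M(z)=\frac{M}{(1-z)^{(M+2)/2}}-\frac{M-1}{(1-z)^{(M+1)/2}} . \tag{7}$$
The difference $K_M(z)-(1-z)^{-(M+2)/2}$ has nonnegative Taylor coefficients, so all coefficients of $K_M$ are positive. For a given tone $k$, put
$$t_j=\frac{E_j^2}{E_k^2}-1,\qquad J_k=\{j:t_j<1\},\qquad \mathsf K=\big[K_M(t_it_j)\big]_{i,j\in J_k}. \tag{8}$$
The numbers $t_j$ and the matrix $\mathsf K$ depend on $k$, and $t_k=0$. The matrix is positive definite, because the $t_j$ with $j\in J_k$ are distinct points of $(-1,1)$.

**Theorem 2.** *Let $c$ be the vector with entries $c_j=\chi(\nu_k,E_j)$, $j\in J_k$.*

*(a) Every device of memory $M$ satisfies*
$$S(\nu_k,E_k)\ge E_k^2\,c^\dagger\mathsf K^{-1}c . \tag{9}$$

*(b) Prescribe arbitrary complex values for all $N^2$ numbers $\chi(\nu_k,E_j)$, and let $\varepsilon>0$. There is a threshold array of memory $M$ that has exactly these susceptibilities and comes within $\varepsilon$ of equality in (9) for every $k$.*

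*In particular, the supremum of $G_k$ over noise-tuned filters of memory $M$ is*
$$\Gamma_k=\frac1{(\mathsf K^{-1})_{kk}}, \tag{10}$$
*and the $N$ suprema can be approached simultaneously.*

To prove it, fix $k$ and set $\xi_n=(u_n-s_n)/E_k$. Averages without a subscript are taken at level $E_k$, where the $\xi_n$ are standard Gaussians. For $|t|<1$ define
$$r_t(x)=\frac{1}{\sqrt{1+t}}\exp\frac{tx^2}{2(1+t)},\qquad q_t(x)=\frac{x\,r_t(x)}{1+t}.$$
The even function $r_t$ is the ratio of the centred Gaussian densities of variances $1+t$ and 1. Gaussian integration gives
$$\langle r_t\rangle=1,\quad\langle q_t\rangle=0,\quad\langle r_tr_{t'}\rangle=(1-tt')^{-1/2},\quad\langle q_tq_{t'}\rangle=(1-tt')^{-3/2}. \tag{11}$$
For a window $I$ containing $m$, let $Q^t_{m,I}=q_t(\xi_m)\prod_{l\in I\setminus\{m\}}r_t(\xi_l)$. Our test sequence is
$$W_m^t=\sum_{I\ni m,\ |I|=M}Q^t_{m,I}\;-\sum_{I\ni m,\ |I|=M-1}Q^t_{m,I}. \tag{12}$$
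Subtracting the overlaps of the windows is the counting familiar from the cluster variation method [13].

**Lemma 1.** *For any signal $s$, any device of memory $M$, and $j\in J_k$,*
$$\langle W_m^tW_n^{t'}\rangle=\delta_{mn}K_M(tt'),\qquad \langle Y_nW_m^{t_j}\rangle=E_k\,\frac{\partial\langle Y_n\rangle_{E_j}}{\partial s_m}. \tag{13}$$

*Proof.* Let $I_0$ be a window of length at most $M$. We claim that conditioning on the inputs in $I_0$ gives
$$\langle W_m^t\mid I_0\rangle=\begin{cases}Q^t_{m,I_0},&m\in I_0,\\0,&m\notin I_0.\end{cases} \tag{14}$$
The second case follows from $\langle q_t\rangle=0$. In the first case, (11) gives $\langle Q^t_{m,I}\mid I_0\rangle=Q^t_{m,I\cap I_0}$.

Among the windows of length $M$ containing $m$, let $I_*$ be the one that starts where $I_0$ starts. It contains $I_0$. From each window to the left of $I_*$ delete its first point, and from each window to the right delete its last point. The deleted points lie outside $I_0$. The shortened windows are exactly the windows of length $M-1$ containing $m$, each obtained once. After conditioning, all terms of (12) thus cancel in pairs except that of $I_*$. This proves (14).

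If $m\ne n$, the product $W_m^tW_n^{t'}$ is odd in $\xi_m$ and has zero mean. For $m=n$, (14) and (11) give
$$\langle Q^t_{m,I}W_m^{t'}\rangle=\langle Q^t_{m,I}Q^{t'}_{m,I}\rangle=(1-tt')^{-(|I|+2)/2}.$$
The two sums in (12) have $M$ and $M-1$ terms, so we obtain (7).

Finally, let $g$ be one term of (6), with window $I_0$. If $m\in I_0$, then (14) and a change of measure give
$$\langle gW_m^{t_j}\rangle=\frac{\langle g\,\xi_m\rangle_{E_j}}{1+t_j}=E_k\frac{\langle g\,(u_m-s_m)\rangle_{E_j}}{E_j^2}=E_k\frac{\partial\langle g\rangle_{E_j}}{\partial s_m}.$$
If $m\notin I_0$, both sides vanish. Summing over the terms completes the proof. ∎

*Proof of Theorem 2(a).* Put $\beta=\mathsf K^{-1}c$ and
$$\hat Y=\sum_{n=1}^Te^{-i\omega_kn}Y_n,\qquad \hat W=\sum_me^{i\omega_km}\sum_{j\in J_k}\bar\beta_jW_m^{t_j}.$$
Here $m$ runs over the $T+L+M-1$ input times that enter $Y_1,\dots,Y_T$. We have $\langle\hat W\rangle=0$, and Lemma 1 gives
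$$\langle\hat Y\hat W\rangle=TE_k\,c^\dagger\mathsf K^{-1}c,\qquad\langle|\hat W|^2\rangle=(T+L+M-1)\,c^\dagger\mathsf K^{-1}c .$$
The Cauchy–Schwarz inequality, followed by $T\to\infty$, gives (9). ∎

For part (b) we need a standard fact about approximation under finitely many constraints.

**Lemma 2.** *Let $D$ be a dense subspace of a real Hilbert space $\mathcal H$, and let $\ell_1,\dots,\ell_N$ be linear functionals on $D$. Suppose that those with $j\in J$ are scalar products with vectors of $\mathcal H$ having an invertible Gram matrix $\mathsf G$. Suppose also that no nontrivial combination of the others is bounded. Then for any real $c_1,\dots,c_N$,*
$$\inf\{\|y\|^2:\ y\in D,\ \ell_j(y)=c_j\ \text{for all }j\}=c_J^{\mathsf T}\mathsf G^{-1}c_J .$$

*Proof.* The right side is the minimum over $\mathcal H$ under the constraints in $J$ alone. Let $y_*$ attain it. The points $(y,(\ell_j(y))_{j\notin J})$ with $y\in D$ are dense in $\mathcal H\times\mathbb R^{N-|J|}$, since a nonzero vector orthogonal to them would give a bounded nontrivial combination.

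It follows that $(\ell_1,\dots,\ell_N)$ maps $D$ onto a dense subspace of $\mathbb R^N$, and hence onto $\mathbb R^N$. Fix $e_i\in D$ with $\ell_j(e_i)=\delta_{ij}$. Density also provides $y\in D$ for which $\|y-y_*\|$ and all the errors $c_j-\ell_j(y)$ are arbitrarily small. Adding $\sum_i(c_i-\ell_i(y))e_i$ to $y$ makes the constraints exact. ∎

*Proof of Theorem 2(b).* Set $s=0$. Threshold elements span a dense subspace of the square integrable functions on a window. Indeed, suppose $h$ is orthogonal to all of them. Then every one-dimensional projection of the signed measure with Gaussian-weighted density $h$ vanishes. So its Fourier transform vanishes, and $h=0$.

Take the threshold elements on windows of length $M$ containing time 0. Average each over sign changes of the inputs, with weights that make it odd in $u_0$ and even in every other input. The result is again a combination of threshold elements. Let $D$ be the span of these functions, and let $\mathcal H$ be its closure in mean square at level $E_k$. The averaging is an orthogonal projection that fixes each $Q^t_{0,I}$, so $W_0^t\in\mathcal H$.

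For $y\in D$, let $y_n$ be its translate to time $n$. By parity, translates of members of $D$ to different times are uncorrelated. Also, the susceptibility of $y_n$ at level $E_j$ is the real number
$$\ell_j(y)=\langle y\,u_0\rangle_{E_j}/E_j^2,$$
whatever the frequency. For $j\in J_k$, Lemma 1 gives $\ell_j(y)=\langle yW_0^{t_j}\rangle/E_k$. The corresponding Gram matrix is $\mathsf K/E_k^2$.

For $j\notin J_k$ we have $E_j^2\ge2E_k^2$. Consider $y=\theta(u_0-C)-\theta(-u_0-C)$. As $C\to\infty$,
$$\ell_j(y)=\sqrt{2/\pi}\,E_j^{-1}e^{-C^2/2E_j^2},\qquad\|y\|=o\big(e^{-C^2/4E_k^2}\big).$$
In a nontrivial combination of these $\ell_j$, the term with the largest $E_j$ dominates, and its ratio to $\|y\|$ diverges. So Lemma 2 applies.

Apply it separately to the real and imaginary parts of the prescribed values $\chi(\nu_k,E_j)$. We obtain $y',y''\in D$ with
$$\ell_j(y')+i\ell_j(y'')=\chi(\nu_k,E_j)\ \ \text{for all }j,\qquad\|y'\|^2+\|y''\|^2\le E_k^2c^\dagger\mathsf K^{-1}c+\varepsilon .$$

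Delay $y'_n$ and $y''_n$ by $M-1$ steps to make them causal. Pass them through output filters whose transfer functions, including the delay, equal $1$ and $i$ at $\nu_k$ and vanish at the other tones. Do this for every $k$ and add the results. At $\nu_k$ only the $k$th pair contributes to either quantity in (2). The susceptibilities are the prescribed ones, and $S(\nu_k,E_k)=\|y'\|^2+\|y''\|^2$. ∎

Keeping only $j=k$ in the argument for (9) recovers the known bound $G\le1$ [9,10]. With two levels $E$ and $E'$, and $t=E'^2/E^2-1<1$, the inequality reads
$$\frac{S(\nu,E)}{E^2}\ge|\chi(\nu,E)|^2+\frac{|\chi(\nu,E')-\chi(\nu,E)|^2}{K_M(t^2)-1}. \tag{15}$$
This gives the exact cost of partial rejection as well. For complete rejection the optimal gain is
$$\Gamma=1-1/K_M(t^2). \tag{16}$$

As an example, take $E_1=0.4$ and $E_2=0.5$. Formula (16) gives $(\Gamma_1,\Gamma_2)\approx(0.43,\,0.19)$ for static elements, and $(0.996,\,0.90)$ for $M=20$.

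## 5. The number of selectable tones

Let $\mathcal N$ be the largest number of tones for which levels with $\ln(E_{\max}/E_{\min})\le\Lambda$ can be chosen so that every $\Gamma_k\ge1-\eta$. Thus $\Lambda$ is the tuning range, and $\eta$ is the tolerated fractional loss of SNR.

**Theorem 3.** *Fix $\Lambda>0$ and let $M\to\infty$. For each fixed $\eta\in(0,1)$, the ratio $\mathcal N/\sqrt M$ stays between two positive constants. If $\eta\to0$ with $\ln(1/\eta)=o(M)$, then*
$$\mathcal N=(1+o(1))\,\Lambda\sqrt{\frac{2M}{\ln(1/\eta)}} . \tag{17}$$

Write $\tau_k=\min_{j\ne k}|t_j|$. Let $\gamma_k(\alpha)$ be the quantity (10) with $K_M(z)$ replaced by $(1-z)^{-\alpha}$, where $\alpha>0$. If $\tau_k\ge1$, then $\Gamma_k=\gamma_k=1$. Otherwise we use the following estimates.

**Lemma 3.** *Let $\tau_k<1$. Then*
$$\frac{(1-\tau_k^2)^{(M+2)/2}}{1+M\tau_k^2}\le1-\Gamma_k\le1-\gamma_k\Big(\frac{M+2}2\Big). \tag{18}$$
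*If the numbers $\ln E_j$ are at least $\delta$ apart and $\rho=(\cosh\delta)^{-\alpha}<1/3$, then for any $N$,*
$$1-\gamma_k(\alpha)\le\frac{2(1-\tau_k^2)^\alpha}{(1+\rho)(1-3\rho)} . \tag{19}$$

*Proof.* We have $\Gamma_k=\min\{\beta^{\mathsf T}\mathsf K\beta:\beta_k=1\}$. Restricting $\beta$ to $k$ and an index attaining $\tau_k$ gives $1-\Gamma_k\ge1/K_M(\tau_k^2)$. Moreover,
$$(1-z)^{(M+2)/2}K_M(z)=M-(M-1)\sqrt{1-z}\le1+Mz\qquad(0\le z<1).$$
This proves the first inequality in (18). The second follows from the same minimum formula and the remark after (7).

For (19), put
$$\sigma_j={\rm artanh}\,t_j=\ln(E_j/E_k)-\tfrac12\ln(1-t_j).$$
The last term increases with $E_j$, so the $\sigma_j$ are also at least $\delta$ apart. Normalising the matrix $[(1-t_it_j)^{-\alpha}]$ to unit diagonal gives the entries $\cosh^{-\alpha}(\sigma_i-\sigma_j)$. Hence
$$\gamma_k=1-v^{\mathsf T}\mathsf B^{-1}v,$$
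where $\mathsf B$ is the normalised matrix with row and column $k$ removed, and $v_j=\cosh^{-\alpha}\sigma_j$.

Now use $\cosh(x+y)\ge\cosh x\cosh y$ for $x,y\ge0$. The off-diagonal entries in each row of $\mathsf B$ sum to at most $2\rho/(1-\rho)$. Its least eigenvalue is therefore at least $(1-3\rho)/(1-\rho)$. Summing on each side of $\sigma_k=0$ also gives $|v|^2\le2(1-\tau_k^2)^\alpha/(1-\rho^2)$. These two bounds imply (19). ∎

*Proof of Theorem 3.* Space the $\ln E_j$ equally, at distance $\delta\to0$, and put $x=2M\delta^2$. This provides $\lfloor\Lambda/\delta\rfloor+1$ levels, with $\tau_k\ge1-e^{-2\delta}$. For $\alpha=(M+2)/2$ we have
$$\rho=e^{-(1+o(1))x/8},\qquad(1-\tau_k^2)^\alpha\le e^{-(1+o(1))x}\quad\text{when }\tau_k<1 .$$
By Lemma 3, all losses are below $\eta$ if $x$ is a large enough constant, in the case of fixed $\eta$. When $\eta\to0$, the same holds with $x=(1+\epsilon)\ln(1/\eta)$ for any fixed $\epsilon>0$. This proves both lower bounds, and shows that $\mathcal N\to\infty$.

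Conversely, among $\mathcal N$ levels, two values of $\ln E_j$ are within $\delta=\Lambda/(\mathcal N-1)$ of each other. The higher of the two has $\tau_k\le2\delta$. With $x=2M\delta^2$ again, (18) gives
$$\ln(1/\eta)\le(1+o(1))\,x+\ln(1+2x).$$
For fixed $\eta$, this keeps $x$ away from zero. For $\eta\to0$, it forces $x\ge(1-o(1))\ln(1/\eta)$. Both upper bounds follow. ∎

## 6. Signals of finite amplitude

Condition (4) concerns first order in the signal. At finite amplitude a nonlinear device generally produces harmonics and mixed modes. We now show that these can be eliminated exactly.

Call a device a *distortion-free filter* if there are constants $\chi_k\ne0$ such that, for all amplitudes and phases,
$$\langle Y_n\rangle_{E_k}={\rm Re}\big[\chi_kZ_ke^{i(\omega_kn+\phi_k)}\big],\qquad k=1,\dots,N. \tag{20}$$
Its gain is $G_k=E_k^2|\chi_k|^2/S(\nu_k,E_k)$, where $S$ is now evaluated with the signal present. The limit in (2) still exists, since the covariances of (6) have finite range and are almost periodic in time. Let $P=\frac12\sum_jZ_j^2$ be the signal power.

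**Theorem 4.**

*(a) Every distortion-free filter of memory $M$ has $G_k\le\Gamma_k$, at all amplitudes.*

*(b) Let $d=M-1-2N\ge1$ and $\varepsilon>0$. There is a distortion-free filter of memory $M$ such that, for all $k$ and all amplitudes and phases,*
$$\frac1{G_k}\le1+\Big(\frac1{\gamma_k(d/2)}-1+\varepsilon\Big)\Big(1+\frac{2MP}{E_k^2}\Big). \tag{21}$$

*(c) Fix the levels and the signal, with $\tau_k<1$. The infimum of the loss over distortion-free filters of memory $M$ satisfies*
$$\lim_{M\to\infty}\frac1M\ln\inf(1-G_k)=\frac12\ln(1-\tau_k^2). \tag{22}$$

*Proof.* (a) Differentiating (20) with respect to the two quadratures of tone $k$ gives
$$\sum_me^{i\omega_k(m-n)}\frac{\partial\langle Y_n\rangle_{E_j}}{\partial s_m}=\delta_{jk}\chi_k$$
at every signal of the form (1). Lemma 1 holds for any $s$, so the proof of Theorem 2(a) applies unchanged.

(b) The vector $(s_{n-1},\dots,s_{n-M+1})$ always lies in the space spanned by $(\cos\omega_jl)_{l=1}^{M-1}$ and $(\sin\omega_jl)_{l=1}^{M-1}$, $j=1,\dots,N$. This space has dimension $2N$. Let $R_n$ be the squared distance of $(u_{n-1},\dots,u_{n-M+1})$ from it. As in least squares regression, $R_n$ does not depend on the signal, and $R_n/E^2$ is chi-square with $d$ degrees of freedom.

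Apply Lemma 2 to bounded functions $\kappa(R)$, with the mean square norm at level $E_k$ and $\ell_j(\kappa)=\langle\kappa(R)\rangle_{E_j}$. The density ratio of $R$ between levels $E_j$ and $E_k$ is
$$(1+t_j)^{-d/2}\exp\frac{t_jR}{2(1+t_j)E_k^2}.$$
For $j\in J_k$ these ratios have Gram matrix $[(1-t_it_j)^{-d/2}]$. No nontrivial combination of the others is square integrable, because the term with the largest $t_j\ge1$ dominates at large $R$. We obtain bounded functions $\kappa_k$ with
$$\langle\kappa_k(R)\rangle_{E_j}=\delta_{jk},\qquad V_k:={\rm Var}_{E_k}\,\kappa_k(R)\le1/\gamma_k(d/2)-1+\varepsilon .$$

Form the sequences $y_n^{(k)}=u_n\kappa_k(R_n)$. Pass them through output filters with $H_k(\nu_j)=\delta_{jk}$, and add. This is a device of memory $M$. Since $u_n$ and $R_n$ are independent, at every noise amplitude
$$\langle Y_n\rangle_E=\sum_k\langle\kappa_k(R)\rangle_E\,Z_k\cos(\omega_kn+\phi_k). \tag{23}$$
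Thus (20) holds with $\chi_k=1$.

Only $y^{(k)}$ contributes to the background at $\nu_k$. At level $E_k$ its fluctuation is
$$y^{(k)}_n-s_n=E_k\zeta_n\kappa_k(R_n)+s_n\,[\kappa_k(R_n)-1].$$
Reversing the sign of the whole noise sequence changes the sign of the first term and leaves the second unchanged. The two sequences are therefore uncorrelated.

The first sequence is white, with variance $E_k^2(1+V_k)$, because $R_n$ involves only earlier noise. In the second, terms at least $M-1$ steps apart are independent. The variance of its Fourier sum is thus at most $2MV_k\sum_{n=1}^Ts_n^2$. Hence
$$S(\nu_k,E_k)\le E_k^2(1+V_k)+2MV_kP,$$
which gives (21).

(c) Part (a) and (18) bound the loss from below. Part (b) and (19), with $\alpha=d/2$ and $\varepsilon\to0$, bound it from above. Both bounds equal $(1-\tau_k^2)^{M/2}$ up to factors polynomial in $M$. ∎

## 7. Results and discussion

The numerical observation in [6] was that two tones have different optimal noise amplitudes. We have shown that noise tuning can do much more. Any finite number of tones can be selected one at a time, in any order, with complete rejection of the others. A bank of $N$ cubic maps already achieves this for weak signals of generic frequencies. With enough memory, the selected tone keeps almost all of its input SNR. By (23), the selection can also be made free of harmonics and mixed modes at any amplitude.

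The cost of selection is given exactly by (10). It depends only on the memory and on the ratios of the noise levels. In particular, the dependence of $\Delta E$ on $\Delta\nu$ reported in [6] belongs to that resonator and is not a general restriction. The $\sqrt M$ law has a simple interpretation: $M$ samples determine the noise amplitude to a relative accuracy of order $M^{-1/2}$. Theorem 3 shows that no nonlinear processing of such windows separates levels on a finer scale while keeping a fixed fraction of the SNR.

The scope of the results is as follows. The noise is additive, white and Gaussian, and the output is a weighted sum of elements rather than a single two-state variable. The optimality statements concern devices of finite memory. They include the cubic map restarted $M$ steps before each reading, but not the freely running maps of §3, for which we prove rejection without estimating the gain. The optimum is a supremum, and we do not bound the number of threshold elements needed to approach it. Finding the best filter built from a fixed number of bistable elements remains open.
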